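\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\Ad}{{\mathbf A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\lieb}{{\mathfrak b}}
\newcommand{\lies}{{\mathfrak s}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Rational Structures on Cusp Forms\\via the Principal Series}
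\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Januszewski's theorem that the space of regular
algebraic cusp forms on $\GL(n)$ has a global rational structure, which is
optimal on every irreducible constituent. The structure is a tensor product.
One factor is cuspidal Betti cohomology. The other is the irreducible quotient
of a principal series, realized by regular functions on an open subset of the
group. No obstruction to descent has to be computed, and the model of the
maximal compact subgroup need not be semi-admissible.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A regular algebraic cuspidal representation $\Pi=\Pi_\infty\otimes\Pi_f$ of
$\GL(n)$ is expected to come from a motive, and so it should have a number
field of coefficients. Clozel \cite{Cl} found this field, denoted $\QQ(\Pi)$,
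and proved that $\Pi_f$ has a model over it. The main theorem of Januszewski's
paper \cite{J} extends this to $\Pi$ itself, archimedean component included,
and to whole spaces of cusp forms.

The difficulty lies at infinity. In \cite{J}, $\Pi_\infty$ is cohomologically
induced from a $\theta$-stable Borel subalgebra, which for $n>1$ is not defined
over any real field. Most of the work goes into descending the resulting
module. We induce from the triangular Borel subgroup instead. It is defined
over $\QQ$, so the induced module is born over the right field.

\subsection*{Results for the general linear group}
\addcontentsline{toc}{subsection}{Results for the general linear group}

Let $F$ be a number field, $G=\res_{F/\QQ}\GL_n$, and $\lieg$ the Lie algebra
of $G$ over $\QQ$. Let $K\subseteq G$ be any model of a maximal compact
subgroup over a number field $k\subseteq\RR$. This means that $K(\RR)$ is
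maximal compact in $G(\RR)$ and Zariski dense in $K$. For totally real or CM
fields $F$, the usual orthogonal or unitary groups give models with $k=\QQ$.

Let $M$ be an irreducible algebraic representation of $G_\CC$, with
infinitesimal character $\omega$, and put $E=k(\omega)$. Write $\cA(\omega)$
for the space of $K$-finite cusp forms on $G(\QQ)\backslash G(\Ad)$ on which
$Z(\lieg)$ acts by $\omega$, and set
$$
\cA\;=\;\bigoplus_{\tau}\cA(\omega^\tau),\qquad N\;=\;\res_{E/k}M,
$$
where $\tau$ runs over the $k$-embeddings $E\to\CC$. The space $\cA$ consists
of the smooth $K$-finite vectors in the Hilbert space considered in \cite{J},
except that we let the connected center of $G(\RR)$ act by the central
character of $M$, trivial or not. The irreducible subquotients of the Hilbert
space are the closures of the irreducible summands $\Pi\subseteq\cA$. We put
$k(\Pi)=k\cdot\QQ(\Pi)$.

For even $n$ let $C=K'=K$. For odd $n$ let $C=K^0$, and let $K'$ be the union
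of those components of $K_\CC$ which are defined over $k$. Thus $K'$ always
contains $C$ and $K(k)$. Under the standing convention of \cite{J} that
connected components are geometrically connected, we have $K'=K$. Finally let
$q_-\leq q\leq q_+$ be the cuspidal range, and fix $d\in\{q_-,q_+\}$.

\begin{introtheorem}\label{thm:main}
There is a $k$-subspace $\cA_k\subseteq\cA$, stable under
$(\lieg,K')\times G(\Ad_f)$, such that the following hold, with
$\cA_L=\cA_k\otimes_kL$.
\begin{itemize}
\item[(a)] The natural map $\cA_\CC\to\cA$ is an isomorphism.
\item[(b)] The map $\Pi\mapsto\Pi\cap\cA_{\overline\QQ}$ is a bijection between
the irreducible constituents of $\cA$ and those of $\cA_{\overline\QQ}$.
\item[(c)] The field of rationality of $\Pi$ over $k$ is the number field
$k(\Pi)$, and $\Pi\cap\cA_{k(\Pi)}$ is a $k(\Pi)$-structure on $\Pi$.
\item[(d)] Any two $k(\Pi)$-structures on $\Pi$ differ by a complex scalar.
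\item[(e)] In every degree $q$, the $k[G(\Ad_f)]$-module
$H^q(\lieg,C_\infty;\cA_k\otimes_kN^\vee)$ is isomorphic to the Betti
$k$-structure on cuspidal cohomology with coefficients in $N^\vee$. For $q=d$
the de Rham map itself is such an isomorphism.
\end{itemize}
Moreover, (a) and the last assertion of (e) determine $\cA_k$.
\end{introtheorem}

This is the first theorem stated in \cite{J}, over a general field $k$ as in
\S8.6 there. The hypotheses that $K$ be semi-admissible and become quasi-split
over a quadratic extension have been removed. For odd $n$, (e) contains the
corresponding statement for $K_\infty$ (Remark \ref{rmk:fullK}). The results of
\cite{J} on other reductive groups are not treated here.

Two points in the formulation cannot be improved. First, the convention on
components fails for the $\QQ$-group $\res_{F/\QQ}{\rm O}(n)$ with $F\neq\QQ$
totally real, to which \cite{J} also applies the theorem. For even $n$ this
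does no harm. But whenever $K'\neq K$ and $\cA\neq0$, the statement with $K$ in
place of $K'$ is false (Remark \ref{rmk:signs}). Second, as in \cite{J}, the
normalization in (e) refers to one chosen degree, and in interior degrees the
de Rham map respects the rational structures up to period matrices (Remark
\ref{rmk:periods}). These matrices cannot always be removed (Remark
\ref{rmk:interior}).

\subsection*{Methods of proof and outline of the paper}
\addcontentsline{toc}{subsection}{Methods of proof and outline of the paper}

Let $\lambda$ be the highest weight of $M$ and $B$ the lower triangular Borel
subgroup. The regular functions on $G$ with $f(bg)=\lambda(b)f(g)$ form a copy
of $M$. If we only ask for regularity on the open set $BK$, we obtain a
principal series, still defined over $E$. It has a unique maximal submodule.
By uniqueness this submodule is Galois stable, so the quotient has a model
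$V_E$. Up to a sign character, this quotient is the archimedean component of
every $\Pi\subseteq\cA(\omega)$. The space of multiplicities is cuspidal
cohomology in degree $d$, with its Betti structure $H^d_E$, and we take
$$
\cA_k\;=\;V_E\otimes_EH^d_E .
$$

Section \ref{sec:linear} contains a lemma of linear algebra, section
\ref{sec:principal} constructs $V_E$, and section \ref{sec:global} proves
Theorem \ref{thm:main}. Like \cite{J}, we use multiplicity one and Clozel's
results. Beyond these we quote three classical facts on complex principal
series. They take the place of the rational Zuckerman and translation functors,
the base change theorems, the Frobenius--Schur indicators with their
local-global principle, and the study of models of compact groups in \cite{J}.
No result of \cite{J} is used.

\subsection*{Related work}
\addcontentsline{toc}{subsection}{Related work}

The closest construction is due to Harder \cite{Har}. He obtains the discrete
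series of $\GL_2(\RR)$ from explicit formulas in a principal series of regular
functions, and reaches $\GL_n(\RR)$ by parabolic induction from these. Our
module $V_E$ extends his first step directly to all $n$, $F$ and $K$, with the
uniqueness of the quotient replacing the formulas. The description of principal
series by the open $K$-orbit is familiar from Beilinson--Bernstein
localization.

Over $\CC$, the realization of the tempered cohomological representation as the
irreducible quotient of this principal series is taken from Li, Liu and Sun
\cite{LLS}, who use it for archimedean period relations. We include a proof
(Lemma \ref{lem:infinity}). Identifying $\Pi_f$ with a piece of cohomology by
means of a generator in an extreme degree is the usual way to define periods,
due to Harder, Mahnkopf, and Raghuram and Shahidi; see \cite{RS}.

Later work refines the method of \cite{J}. Hayashi and Januszewski \cite{HJ}
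construct models over rings using twisted $\mathcal D$-modules, and Hayashi
\cite{Hay} expresses the obstruction to descent as the Borel--Tits cocycle of a
minimal $K$-type. Januszewski \cite{J2} deduces global integral structures from
\cite{HJ}. He also points out there that $\pi_0(K)$ need not be constant, and
introduces locally algebraic $(\lieg,K)$-modules to deal with this. Our use of
$K'$ addresses the same phenomenon.

\section*{Notation and Conventions}
\addcontentsline{toc}{section}{Notation and Conventions}

We write $\Ad=\RR\times\Ad_f$ for the ad\`eles of $\QQ$. A $(\lieg,K)$-module
over a field $L\supseteq k$ is an $L$-vector space with compatible actions of
$\lieg$ and of the \emph{algebraic} group $K_L$, and similarly for $C$ and
$K'$. By a \emph{module} we mean such an object, or a smooth representation of
a totally disconnected group, or a space with commuting actions of both kinds.
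For a $k$-embedding $\tau:L\to\CC$ we put $W^\tau=W\otimes_{L,\tau}\CC$, and we
write $W_\CC$ if $\tau$ is an inclusion. We then call $W$ an
\emph{$L$-structure} on $W_\CC$. It is the fixed space of the maps
$t_\sigma=1\otimes\sigma$, $\sigma\in\Aut(\CC/L)$. These maps permute the
submodules of $W_\CC$.

Let $S$ be the center of $G$ or its maximal $\QQ$-split subtorus; either of the
two customary choices will do. Put $C_\infty=C(\RR)S(\RR)^0$, and define
$K_\infty$ likewise. Over any field containing $k$, the cohomology
$H^\bullet(\lieg,C_\infty;W)$ is that of the complex
$\Hom_C(\wedge^\bullet(\lieg/(\liek+\lies)),W^{\lies})$. Since $\lieg$ is
finite-dimensional, it commutes with extension of scalars.

\section{Rational Modules}\label{sec:linear}

\begin{lemma}\label{lem:linear}
Let $W$ and $W'$ be modules over a number field $L\subseteq\CC$.
\begin{itemize}
\item[(i)] A subspace of $W_\CC$ which is stable under $\Aut(\CC/L)$ is spanned
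by its intersection with $W$.
\item[(ii)] If $W$ and $W'$ are $L$-structures on the same irreducible
admissible module, then $W'=aW$ for some $a\in\CC^\times$.
\item[(iii)] If $W_\CC$ is semisimple, so is $W$. If in addition $W_\CC$ is
admissible and isomorphic to $W'_\CC$, then $W\cong W'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Galois descent for subspaces of a vector space
\cite[Lemme 3.2.1]{Cl}.

Choose a basis $(z_j)$ of $\CC$ over $L$ with $z_0=1$. A homomorphism
$f:W_\CC\to W'_\CC$ is given on $W$ by $\sum_jf_j\otimes z_j$, with
homomorphisms $f_j:W\to W'$. If $W$ is irreducible, then almost all $f_j$ kill
a given generator, and hence are zero. In that case
\begin{equation}\label{eq:hom}
\Hom(W,W')\otimes_L\CC\;=\;\Hom(W_\CC,W'_\CC).
\end{equation}
In (ii) the right hand side consists of the scalars, so some non-zero scalar
maps $W$ into, and hence onto, $W'$.

In (iii), let $f$ be a projection of $W_\CC$ onto the complexification of a
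submodule of $W$. Then $f_0$ projects $W$ onto that submodule. So $W$ is
semisimple, and in the second assertion so is $W'$. By \eqref{eq:hom} and
admissibility, $\dim\Hom(T,W)=\dim\Hom(T,W')<\infty$ for every irreducible $T$.
Thus the multiplicities in $W$ and $W'$ agree.
\end{proof}

\section{The Principal Series}\label{sec:principal}

\subsection{Generic constituents}

Let $v$ be an archimedean place of $F$, and let $\times$ denote normalized
induction from upper triangular parabolic subgroups of general linear groups
over $F_v$. For $a\in\ZZ$ define characters of $F_v^\times$ by
$$
[a,e](x)\;=\;|x|_v^{\frac{n+1}2}\cdot
\begin{cases}
x^a\sgn(x)^e,&F_v=\RR,\ e\in\ZZ/2,\\
x^a\,\overline x^{\,e},&F_v=\CC,\ e\in\ZZ.
\end{cases}
$$
We use the following facts about complex representations.
\begin{itemize}
\item[(L1)] The composition factors of a principal series
$\chi_1\times\cdots\times\chi_n$ do not depend on the order of the $\chi_i$.
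Counted with multiplicity, exactly one of them is generic; call it
$\gen(\chi_1,\dots,\chi_n)$. Any representation induced from irreducible
generic ones has a generic composition factor \cite{Ko}, \cite[Ch.~15]{W}.
\item[(L2)] If $|\chi_i|=|\cdot|_v^{u_i}$ with $u_1<\cdots<u_n$, then
$\gen(\chi_1,\dots,\chi_n)$ is the only irreducible quotient of
$\chi_1\times\cdots\times\chi_n$. This is dual to the genericity of the
irreducible submodules of a standard module \cite[Theorem 6.2]{V},
\cite[\S2]{Jac}.
\item[(L3)] If $a\neq a'$, then
$\gen([a,e],[a',e'])\cong\gen([a,e'],[a',e])$. For $F_v=\RR$ and $e\neq e'$
this is a twist of a discrete series representation
\cite[Theorems 5.11 and 6.2]{JL}.
\end{itemize}

\begin{lemma}\label{lem:swap}
If the $a_i$ are distinct, then $\gen([a_1,e_1],\dots,[a_n,e_n])$ is unchanged
when the $e_i$ are permuted.
\end{lemma}

\begin{proof}
The subquotient $\gen(\chi_1,\chi_2)\times\chi_3\times\cdots\times\chi_n$ of
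$\chi_1\times\cdots\times\chi_n$ contains the generic composition factor, by
(L1). So (L3) allows us to exchange $e_1$ and $e_2$. As the order of the
characters is irrelevant, any two of the $e_i$ may be exchanged.
\end{proof}

The highest weight $\lambda$ of $M$ is given by integers
$\lambda_{\iota,1}\geq\cdots\geq\lambda_{\iota,n}$ for each $\iota:F\to\CC$. We
regard it as a character of the lower triangular Borel subgroup $B\subseteq G$.
Let $I(\lambda)$ be the $(\lieg,K)$-module of smooth $K(\RR)$-finite functions
on $G(\RR)$ with
$$
f(bg)=\lambda(b)f(g),\qquad b\in B(\RR),\ g\in G(\RR).
$$
In normalized terms, its factor at the place $v$ defined by $\iota$ is
$[a_n,e_n]\times\cdots\times[a_1,e_1]$, where
\begin{equation}\label{eq:parameters}
a_i=\lambda_{\iota,i}-i,\qquad
e_i=\begin{cases}
i\bmod 2,&v\text{ real},\\
\lambda_{\overline\iota,i}-i,&v\text{ complex}.
\end{cases}
\end{equation}
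The exponents increase from left to right. By (L1) and (L2), $I(\lambda)$
therefore has a unique maximal proper submodule $J(\lambda)$, and the factor of
$$
V(\lambda)\;:=\;I(\lambda)/J(\lambda)
$$
at $v$ is $\gen([a_1,e_1],\dots,[a_n,e_n])$.

\subsection{Rational models}

The group $B$ and the diagonal torus are defined over $\QQ$. So for
$\sigma\in\Aut(\CC/k)$ the twist $M^\sigma$ has highest weight
$\lambda^\sigma$, and it has infinitesimal character $\omega^\sigma$. Since
these determine each other, $E$ is the field of definition of $\lambda$ over
$k$. By the Borel--Weil theorem,
$M_E=\{f\in E[G]\mid f(bg)=\lambda(b)f(g)\}$ is a model of $M$.

\begin{proposition}\label{prop:model}
There is a $(\lieg,K)$-module $V_E$ over $E$ such that
$V_E^\tau\cong V(\lambda^\tau)$ for every $k$-embedding $\tau:E\to\CC$.
\end{proposition}

\begin{proof}
Let $Y=BK\subseteq G$ be the orbit of $1$ under $B\times K$. It is defined over
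$k$. By the Iwasawa decomposition, $\lieb+\liek=\lieg$ over $k$, so $Y$ is
open, and $Y(\CC)$ contains $G(\RR)$. Put
$$
I_E\;=\;\{f\in E[Y]\mid f(by)=\lambda(b)f(y)\text{ on }B\times Y\}.
$$
Left invariant vector fields and right translations make $I_E$ a
$(\lieg,K)$-module over $E$. The defining condition is linear, so $I_E^\tau$ is
the space of complex regular functions on $Y$ transforming by $\lambda^\tau$.

We claim that restriction to $G(\RR)$ identifies $I_E^\tau$ with
$I(\lambda^\tau)$. It is injective because $G(\RR)$ is Zariski dense.
Conversely, let $f\in I(\lambda^\tau)$. Being $K(\RR)$-finite, $f|_{K(\RR)}$
extends to a regular function $\varphi$ on $K$. The real points of $B\cap K$
are Zariski dense in it: after conjugation by an element of $B(\RR)$ we may
take $K(\RR)$ to be the standard maximal compact subgroup, and then $B\cap K$
is a product of copies of $\{\pm1\}$ and ${\rm U}(1)$. Hence
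$\varphi(bx)=\lambda^\tau(b)\varphi(x)$ on $(B\cap K)\times K$. The function
$(b,x)\mapsto\lambda^\tau(b)\varphi(x)$ on $B\times K$ thus descends to a
regular function on the quotient $Y=(B\times K)/(B\cap K)$, and this extends
$f$.

In particular $I_E$ is an $E$-structure on $I(\lambda)$. The group
$\Aut(\CC/E)$ permutes the submodules of $I(\lambda)$, so it preserves the
unique maximal one. By Lemma \ref{lem:linear}(i),
$$
V_E\;:=\;I_E/(I_E\cap J(\lambda))
$$
is a model of $V(\lambda)$. Any $\tau$ extends to an automorphism of $\CC$, and
twisting by an automorphism preserves irreducibility. So $V_E^\tau$ is an
irreducible quotient of $I(\lambda^\tau)$, that is, it is $V(\lambda^\tau)$.
\end{proof}

\section{Applications to Cusp Forms}\label{sec:global}

\subsection{Cuspidal representations and their cohomology}

Put $\Gamma=K(\RR)/C(\RR)\times G(\Ad_f)$. This group acts $E$-linearly on the
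Betti cohomology
\begin{equation}\label{eq:betti}
\varinjlim_U H^q\bigl(G(\QQ)\backslash G(\Ad)/C_\infty U;\,M_E^\vee\bigr),
\end{equation}
where $U$ runs over the compact open subgroups of $G(\Ad_f)$. The global input
is as follows.
\begin{itemize}
\item[(G1)] The space $\cA$ is a direct sum of irreducible admissible generic
modules $\Pi=\Pi_\infty\otimes\Pi_f$, whose finite parts are pairwise
non-isomorphic \cite{Sh,JS}.
\item[(G2)] Let $\Pi\subseteq\cA(\omega)$, and let $a_i,e_i$ be as in
\eqref{eq:parameters}. At a complex place, $\Pi_v$ is induced from the
characters $[a_i,e_{n+1-i}]$. At a real place, it is induced from the
representations $\gen([a_i,0],[a_{n+1-i},1])$, $i\leq n/2$, together with one
character $[a_{(n+1)/2},e]$ if $n$ is odd. Furthermore
$$
m_q\;:=\;\dim H^q(\lieg,C_\infty;\Pi_\infty\otimes M^\vee)
\;=\;\binom{q_+-q_-}{q-q_-}.
$$
See \cite[Lemmes 3.14 and 4.9]{Cl}. The same applies to each $\omega^\tau$.
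\item[(G3)] The space \eqref{eq:betti} has an admissible
$E[\Gamma]$-submodule $H^q_E$ such that, for every $\tau$, the de Rham map is a
$\Gamma$-isomorphism
$$
H^q(\lieg,C_\infty;\cA(\omega^\tau)\otimes M^{\tau,\vee})\;\cong\;(H^q_E)^\tau
$$
\cite{B}, \cite[Th\'eor\`eme 3.19]{Cl}, \cite[Theorem 20]{Fr}. Also,
$\QQ(\Pi)$ is a number field, and $\Pi_f^\sigma\cong\Pi_f$ if and only if
$\sigma$ fixes it pointwise \cite[Th\'eor\`eme 3.13]{Cl}.
\end{itemize}
The trace of $E/k$ identifies $N^\vee$ with $M_E^\vee$ viewed over $k$. So the
Betti $k$-structure in Theorem \ref{thm:main}(e) is $H^q_E$ viewed over $k$.

\begin{lemma}\label{lem:infinity}
The module $V(\lambda)$ is irreducible under $(\lieg,C)$, and $K(\RR)$ acts
trivially on $H^\bullet(\lieg,C_\infty;V(\lambda)\otimes M^\vee)$. For every
$\Pi\subseteq\cA(\omega)$ we have $\Pi_\infty\cong V(\lambda)\otimes\varepsilon$
with a character $\varepsilon$ of $K(\RR)/C(\RR)$.
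\end{lemma}

\begin{proof}
The first sentence is clear for even $n$, where $C=K$. For odd $n$, the group
$K(\RR)$ is generated by $C(\RR)$ and central elements of $G(\RR)$, and these
act on $V(\lambda)$ and on $M$ by the same scalars.

By (G1) and (G2), $\Pi_v=\gen([a_1,e_1'],\dots,[a_n,e_n'])$ for suitable
$e_i'$. At a complex place the $e_i'$ are the $e_i$ in reverse order. At a real
place exactly $\lceil n/2\rceil$ of the $e_i$ equal $1$. The same is true of
the $e_i'$, possibly after twisting $\Pi_v$ by $\sgn\circ\det$ if $n$ is odd.
Now apply Lemma \ref{lem:swap}.
\end{proof}

\subsection{The global rational structure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\cA\neq0$. Put
$$
\Lambda^q_E=H^q(\lieg,C_\infty;V_E\otimes_EM_E^\vee),\qquad
P_\tau=\Hom_{\lieg,C}(V_E^\tau,\cA(\omega^\tau)).
$$
The group $\Gamma$ acts on $P_\tau$, its first factor acting by conjugation.
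By Proposition \ref{prop:model} and Lemma \ref{lem:infinity},
$\cA(\omega^\tau)$ is a direct sum of copies of the irreducible
$(\lieg,C)$-module $V_E^\tau$. Hence evaluation is an isomorphism of
$(\lieg,K)\times G(\Ad_f)$-modules
\begin{equation}\label{eq:evaluation}
V_E^\tau\otimes P_\tau\;\cong\;\cA(\omega^\tau),
\end{equation}
where $K$ acts on both factors. Taking cohomology and using (G3), we obtain
$\Gamma$-isomorphisms
\begin{equation}\label{eq:cohomology}
(\Lambda^q_E)^\tau\otimes P_\tau\;\cong\;(H^q_E)^\tau,
\end{equation}
with trivial action on the first factor. By (G2), $\dim_E\Lambda_E^q=m_q$.

\smallskip\noindent\emph{Construction, and (a).}
Since $m_d=1$, we may choose a generator $c$ of $\Lambda^d_E$. Through
\eqref{eq:cohomology} it identifies $P_\tau$ with $(H^d_E)^\tau$, for all
$\tau$ at once. Summing \eqref{eq:evaluation} over $\tau$ gives
$$
(V_E\otimes_EH^d_E)\otimes_k\CC\;=\;
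\bigoplus_\tau V_E^\tau\otimes(H^d_E)^\tau\;\cong\;\cA .
$$
Let $\cA_k$ be the image of $V_E\otimes_EH^d_E$. It satisfies (a), and it is
stable under $\lieg$ and $G(\Ad_f)$. The group $K'$ acts rationally on $V_E$,
and on $H_E^d$ it acts through the \emph{constant} group $K'/C$. So $\cA_k$ is
stable under the algebraic group $K'$.

\smallskip\noindent\emph{Statements (b), (c) and (d).}
By (G1), a summand $\Pi$ is the full $\Pi_f$-isotypic part of $\cA$. For
$\sigma\in\Aut(\CC/k)$, the map $t_\sigma$ carries it to the
$\Pi_f^\sigma$-isotypic part. By (G3), $\Pi$ is therefore stable under
$\Aut(\CC/k(\Pi))$, and by Lemma \ref{lem:linear}(i) it is spanned by
$\Pi\cap\cA_{k(\Pi)}$. In particular $\Pi^\sigma\cong\Pi$ if $\sigma$ fixes
$k(\Pi)$. The converse follows from (G3) by passing to finite parts. This
proves (c). It follows that $\cA_{\overline\QQ}$ is the direct sum of the
pairwise non-isomorphic irreducible modules $\Pi\cap\cA_{\overline\QQ}$, which
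gives (b). Statement (d) is Lemma \ref{lem:linear}(ii), as $\Pi$ is irreducible
under $(\lieg,C)\times G(\Ad_f)$.

\smallskip\noindent\emph{Statement (e).}
The kernel of $\cA_k\otimes_kM_E^\vee\to\cA_k\otimes_EM_E^\vee$ complexifies to
the sum of the modules $\cA(\omega^\tau)\otimes M^{\tau',\vee}$ with
$\tau\neq\tau'$. Since $\omega^\tau\neq\omega^{\tau'}$, these have no
cohomology, by Wigner's lemma \cite[I.4.1]{BW}. Therefore
$$
H^q(\lieg,C_\infty;\cA_k\otimes_kN^\vee)\;=\;\Lambda^q_E\otimes_EH^d_E .
$$
For $q=d$, the de Rham map sends $c\otimes h$ to $h$ by construction. For any
$q$, the $E[\Gamma]$-modules $\Lambda_E^q\otimes_EH^d_E$ and $H^q_E$ have
isomorphic complexifications by \eqref{eq:cohomology}, and these are semisimple
and admissible. Lemma \ref{lem:linear}(iii) shows that the two modules are
isomorphic.

\smallskip\noindent\emph{Uniqueness.}
Suppose that a second $k$-structure, with maps $t'_\sigma$, also induces the
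Betti structure in degree $d$. Then $t'_\sigma t_\sigma^{-1}$ is a linear
automorphism of the module $\cA$, so it is a scalar on each $\Pi$. It induces
the identity on cohomology in degree $d$, to which each $\Pi$ contributes.
Hence $t'_\sigma=t_\sigma$ for all $\sigma$, and the two structures coincide.
\end{proof}

\subsection{Complements and periods}

The next three remarks recover the supplementary assertions of
\cite[\S\S8.6--8.7]{J}.

\begin{remark}\label{rmk:fullK}
The isomorphisms in (e) are $\Gamma$-equivariant. Taking invariants under
$K(\RR)/C(\RR)$ gives (e) for $K_\infty$. This makes sense even if $K'\neq K$:
only the summand $V_E\otimes_E(H^d_E)^{K(\RR)}$ of $\cA_k$ contributes, and it
is stable under all of $K$.
\end{remark}

\begin{remark}
For every number field $L\supseteq k$ the module $\cA_L$ is semisimple, by
Lemma \ref{lem:linear}(iii), so extensions among its subquotients split both
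before and after extension of scalars. The map $t_\sigma$ carries $\Pi$ onto a
summand isomorphic to $\Pi^\sigma$, and $\cA_L$ onto $\cA_{\sigma L}$. So it
matches the structures in (c). Twisting a module by $\sigma$ commutes with
tensor products, so $(\Pi\otimes\xi)^\sigma=\Pi^\sigma\otimes\xi^\sigma$ for
every Hecke character $\xi$ of finite order. If $\xi\circ\det$ is trivial on
$C(\RR)$, as is automatic for odd $n$, we even have
$$
t_\sigma\bigl((\xi\circ\det)\,\phi\bigr)\;=\;
(\sigma\circ\xi\circ\det)\,t_\sigma(\phi),\qquad\phi\in\cA .
$$
Indeed, multiplication by $\xi\circ\det$ then acts on \eqref{eq:evaluation}
through $P_\tau$. There it is the cup product with a locally constant function,
and the Galois action on Betti cohomology respects cup products.
\end{remark}

\begin{remark}\label{rmk:periods}
Let $L=k(\Pi)$. The $\Pi_f$-isotypic part of cuspidal cohomology in degree $q$
has a Betti $L$-structure, by Lemma \ref{lem:linear}(i). An $L$-structure on
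$\Pi$ gives it a second one. By Lemma \ref{lem:linear}(iii), both are sums of
$m_q$ copies of one model of $\Pi_f$. By Schur's lemma they differ by a period
matrix $\Omega_q\in\GL_{m_q}(\CC)$, well defined up to $\GL_{m_q}(L)$ on both
sides. Rescaling the structure on $\Pi$ multiplies all $\Omega_q$ by the same
scalar. For the structure in (c) we may take $\Omega_d=1$.
\end{remark}

We close by justifying the two comments made after Theorem \ref{thm:main}.

\begin{remark}\label{rmk:signs}
Let $n$ be odd, and suppose that $\cA\neq0$ has a $k$-structure as a
$(\lieg,K)\times G(\Ad_f)$-module. We show that $K'=K$. Let
$\sigma\in\Aut(\CC/k)$. Along with
$\Pi=V(\lambda)\otimes\varepsilon\otimes\Pi_f$, the space $\cA$ then contains
the twist $V(\lambda^\sigma)\otimes\varepsilon^\sigma\otimes\Pi_f^\sigma$,
where $\varepsilon$ is twisted as a character of the algebraic group $K$. On
the other hand, the eigenspaces of $K(\RR)/C(\RR)$ are rational in $H^d_E$, so
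the summand with finite part $\Pi_f^\sigma$ has sign character $\varepsilon$.
Comparing central characters gives $\varepsilon^\sigma=\varepsilon$. Every
$\varepsilon$ occurs among the quadratic twists of $\Pi$, so $\sigma$ fixes
every component of $K_\CC$.

The simplest failure is a quadratic Hecke character of a real quadratic field
with signs $(+,-)$. Its finite part is defined over $\QQ$, but its restriction
to $K=\res_{F/\QQ}\mu_2$ is not.
\end{remark}

\begin{remark}\label{rmk:interior}
Take $n=1$, $M$ trivial, $S$ split, and $F=\QQ(\zeta_7)$, with real cubic
subfield $F^+$. Let $K$ be the norm one torus of $F/F^+$, so that $k=\QQ$. The
cuspidal range is $0\leq q\leq2$. We claim that no $\QQ$-structure on $\cA$
induces the Betti structure in degree $1$ through the de Rham map.

Such a structure would contain a constant function $a\neq0$, since the
constants are the $G(\Ad_f)$-invariants. As $\lieg/(\liek+\lies)=F^+/\QQ$, each
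$\alpha\in F^+$ of trace zero then gives a rational class. Its periods include
$a\Tr(\alpha\log|u|)$, where $u$ runs over a subgroup of finite index in the
units and $\log|u|\in F^+\otimes\RR$. If all these periods are rational, then
$\beta=a\log|u|$ is an element of $F^+$ of trace zero, and it is non-zero when
$u$ has infinite order. The ratios of the conjugates of $\beta$ are algebraic,
and they are ratios of logarithms of algebraic numbers. By the
Gelfond--Schneider theorem they are rational. So a generator of
$\Gal(F^+/\QQ)$ multiplies $\beta$ by some $r\in\QQ$ with $r^3=1$. Thus
$\beta\in\QQ$, and $\Tr\beta=0$ gives a contradiction.
\end{remark}

\end{document}
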